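\documentclass[3p]{elsarticle}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\CT}{\mathcal C}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{On recombination in the sparse grid combination technique for hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
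The sparse grid combination technique makes existing solvers usable for high-dimensional evolution equations, for example in plasma physics. In such computations the component solutions are recombined many times, and it has remained open whether this iteration inherits the stability of the solvers. We show that it does not. For every stable finite difference stencil there is a symmetric hyperbolic system with constant coefficients for which the iteration is $L^2$-unstable whenever the recombination interval $\tau$ and the sparse grid level $n$ satisfy $2^{-n/2}\ll\tau\ll1$. This holds for hat functions, biorthogonal wavelets and orthogonal bases alike. For dissipative stencils we also prove exponential growth and divergence for smooth data. For scalar advection we obtain a dichotomy: a basis that is stable for all $\tau$ exists if and only if the order $p$ of the stencil is odd. Finally, we propose a Fourier cut-off with which the iteration is stable and converges at the rate $n^{d-1}2^{-pn}$, uniformly in $\tau$, for systems with variable coefficients in any dimension $d$.
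\end{abstract}

\end{frontmatter}

\section{Introduction}

The combination technique \cite{GSZ} approximates the solution of a $d$-dimensional problem by a linear combination of solutions on anisotropic grids. A resolution of $2^{-n}$ per direction then requires $O(n^{d-1})$ independent problems with at most $2^n$ unknowns each, instead of one problem with $2^{dn}$ unknowns. Since the component problems can be passed to an existing code, the method is used for, e.g., advection \cite{LKV,HHLS}, kinetic plasma models \cite{PRPK} and Fokker--Planck equations \cite{GST}.

For evolution equations, the component solutions can be combined once at the final time. Alternatively, they are combined after every interval of length $\tau$, and all solvers are restarted from the result. This \textit{iterated combination technique} keeps the components from drifting apart, and it is the usual choice in long simulations. Its stability is not obvious, because some of the combination coefficients are negative.

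Instabilities have indeed been seen in practice. According to \cite{PRPK}, they appear in gyrokinetic simulations, and more often for short recombination intervals, many grids and high resolutions. In the same work, replacing the hierarchical hat basis by biorthogonal wavelets had a stabilizing effect in numerical experiments. It is not known whether a good basis is enough to guarantee stability.

The available theory mostly concerns a single combination. This includes elliptic problems \cite{GH}, difference schemes for model problems \cite{Reisinger} and a recent space-time method for the wave equation \cite{FMPP}. The closest earlier work is that of Lastdrager, Koren and Verwer \cite{LKV}, who study repeated combination for two-dimensional advection with constant velocity. Their estimates come from error expansions for smooth solutions and do not bound the powers of the iteration. Stability is known for discontinuous Galerkin methods posed directly on the sparse grid space \cite{GuoCheng,Huang}, but these methods do not use component solvers.

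We address three questions.
\begin{enumerate}
\item Is the iterated combination technique stable if the component solvers are stable and the hierarchical basis is well chosen?
\item For scalar advection, which stencils admit a basis that is stable for all recombination intervals?
\item Can the recombination be modified such that it is stable for general symmetric hyperbolic systems and keeps the sparse grid rate of convergence?
\end{enumerate}
The answer to the first question is no, for every stencil (Theorems~\ref{th:necessary}--\ref{th:blowup}). The answer to the second is exactly those of odd order (Theorem~\ref{th:odd}), and the answer to the third is yes (Theorem~\ref{th:filter}). Our main tool is a Fourier analysis of waves that are well resolved on the nearly isotropic grids, but accumulate an error of order one between two recombinations. All bases transfer such waves accurately, which is why the choice of basis does not help. We are not aware of an earlier proof of instability for the iterated combination technique, or of a convergence proof for hyperbolic systems that is uniform in the number of recombinations. Related phenomena are known in other settings: the parity of the order governs maximum norm stability on a single grid \cite{Thomee}, and phase errors have been identified as the cause of instability of the Parareal iteration \cite{Ruprecht}. Throughout, we consider linear periodic problems and assume exact time integration on the component grids.

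Section~\ref{sec:background} introduces the component solvers, the grid transfer and the iteration. Section~\ref{sec:instability} derives a necessary condition for stability, shows that every stencil can violate it, and proves divergence for dissipative stencils. Scalar advection with stencils of odd order is treated in Section~\ref{sec:odd}, and the stabilized method is analyzed in Section~\ref{sec:filter}.

\section{Background}\label{sec:background}

\subsection{Discretization on the component grids}

Let $d\geq2$ and $\T=\mathbb R/\mathbb Z$. We consider
\begin{align}\label{eq:system}
\partial_t\bu=L\bu:=-\sum_{k=1}^d\bA_k(x)\partial_{x_k}\bu,\qquad \bu(0)=\bu_0,
\end{align}
on $\T^d$, with smooth Hermitian matrices $\bA_k$. Unmarked norms are $L^2$ norms, Euclidean norms or the induced operator norms. The Hermitian part of a matrix $\mathbf X$ is denoted by $\Re\mathbf X$. We write $\one_k$ for the $k$th unit vector and $\one_I=\sum_{k\in I}\one_k$. The recombination interval always satisfies $0<\tau\leq1$, and constants $c,C>0$ do not depend on $\tau$ or on any grid level.

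With $h_j=2^{-j}$, the $k$th term of \eqref{eq:system} is discretized by the finite sum
\begin{align*}
L_{k,j}\bv(x)=\frac1{h_j}\sum_\nu\mathbf S_{k,\nu}(x)\,\bv(x+\nu h_j\one_k),\qquad\text{with symbol}\quad \bs_k(x,\theta)=\sum_\nu\mathbf S_{k,\nu}(x)e^{i\nu\theta}.
\end{align*}
The coefficients are smooth, and the scheme is assumed to be of order $p\geq1$ and stable, i.e.,
\begin{align}\label{eq:symbol}
\bs_k=-i\theta\bA_k+\theta^{p+1}\bZ_k+O(\theta^{p+2}),\qquad \Re\bs_k\leq0.
\end{align}
For $\ell\in\mathbb N_0^d$, the solver on the grid with mesh widths $h_{\ell_1},\dots,h_{\ell_d}$ is $e^{\tau L_\ell}$, where $L_\ell=\sum_kL_{k,\ell_k}$.

The standard way to obtain such a scheme for constant coefficients starts from a \textit{stable stencil of order $p$}. By this we mean a finite sum $\sigma(\theta)=\sum_\nu b_\nu e^{i\nu\theta}$ with real $b_\nu$ such that
\begin{align*}
\Re\sigma\leq0,\qquad \sigma(\theta)=-i\theta+\sigma_p\theta^{p+1}+O(\theta^{p+2}),\qquad\sigma_p\neq0.
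\end{align*}
Since $\sigma_p\in i^{p+1}\mathbb R$, this number is imaginary for even $p$ and negative for odd $p$. Splitting $\bA_k=\bA_k^+-\bA_k^-$ into its positive and negative parts, we set
\begin{align}\label{eq:split}
\bs_k(\theta)=\sigma(\theta)\bA_k^++\sigma(-\theta)\bA_k^-,\qquad\text{so that}\quad
\bZ_k=\begin{cases}\sigma_p\bA_k,&p\text{ even},\\ \sigma_p|\bA_k|,&p\text{ odd}.\end{cases}
\end{align}
This covers central and upwind schemes of all orders.

\subsection{Transfer between grids}

Let $X_j$ be the space of functions on $h_j\mathbb Z/\mathbb Z$ with the normalized Euclidean inner product. We write $e_\omega(x)=e^{2\pi i\omega x}$ for $\omega\in\mathbb Z$, and $e_{j,\omega}\in X_j$ for its grid values. Let $B$ be either $L^2(\T)$ or $C(\T)$. A hierarchical basis enters the method only through linear restrictions $R_j:B\to X_j$ and prolongations $E_j:X_j\to B$. We put $P_j=E_jR_j$ and call the transfer \textit{admissible} if
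\begin{itemize}
\item[(T1)] $R_j$ and $E_j$ commute with the translation by $h_j$,
\item[(T2)] $\|R_j\|_{B\to X_j}\leq C$ and $\|R_je_\omega-e_{j,\omega}\|+\|E_je_{j,\omega}-e_\omega\|_B\leq C|\omega|h_j$ for all $\omega\in\mathbb Z$,
\item[(T3)] $R_jP_{j'}=R_j$ for $j\leq j'$.
\end{itemize}
The hat basis is admissible with $B=C(\T)$, sampling and linear interpolation. Compactly supported orthogonal and biorthogonal wavelets \cite{CDF}, including both bases proposed in \cite{PRPK}, are admissible with $B=L^2(\T)$. Here $R_j$ tests with the dual scaling functions and $E_j$ sums the primal ones, which form a partition of unity. A further example is the \textit{Fourier transfer} with parameter $\theta_0\in(0,\pi)$. It identifies $e_\omega$ with $e_{j,\omega}$ if $2\pi|\omega|h_j\leq\theta_0$ and discards all other modes.

By (T1), $R_je_\omega$ is a multiple of $e_{j,\omega}$. Moreover, $e_{j,\omega}$ depends only on $\omega$ modulo $2^j$. Together with (T2), this gives
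\begin{align}\label{eq:transfer}
\|E_je_{j,\omega}\|_B\leq C,\qquad \|P_je_\omega-e_\omega\|\leq C\min\{1,|\omega|h_j\}.
\end{align}
Tensor products are denoted by $R_\ell$, $E_\ell$, $P_\ell$, $e_\omega$ and $e_{\ell,\omega}$, and $B$ also stands for the corresponding space on $\T^d$.

\subsection{The iterated combination technique}

For a family $(F_\ell)$ let $\Delta_kF_\ell=F_\ell-F_{\ell-\one_k}$, where terms with a negative index are zero, and let $\Delta_I=\prod_{k\in I}\Delta_k$. The coefficients $c_\ell$ of a finite, downward closed set $\Lambda\subset\mathbb N_0^d$ are defined by
\begin{align*}
\sum_{\ell\in\Lambda}c_\ell F_\ell=\sum_{\ell\in\Lambda}\Delta_1\cdots\Delta_dF_\ell .
\end{align*}
Unless stated otherwise, $\Lambda=\{\ell:|\ell|_1\leq n\}$ with $n\geq 1$. For $d=2$ the nonzero coefficients are then $c_\ell=1$ for $|\ell|_1=n$ and $c_\ell=-1$ for $|\ell|_1=n-1$. The sparse grid rate is
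\begin{align}\label{eq:rate}
\varepsilon_n:=n^{d-1}2^{-pn},\qquad\text{and}\qquad\sum_{|\ell|_1>n}2^{-p|\ell|_1}\leq C\varepsilon_n.
\end{align}
One cycle of the iterated combination technique is the operator
\begin{align}\label{eq:CT}
\CT=\CT_{n,\tau}=\sum_{\ell\in\Lambda}c_\ell\,E_\ell\,e^{\tau L_\ell}R_\ell ,
\end{align}
and $\CT^m\bu_0$ approximates $\bu(m\tau)$. By $\|\CT^m\|$ we mean the $L^2$ operator norm on the sparse grid space $V_n=\sum_{\ell\in\Lambda}\operatorname{ran}E_\ell$. The method is \textit{$L^2$-stable} for a sequence $(\tau_n)$ if, for every $T>0$, the norms $\|\CT_{n,\tau_n}^m\|$ are bounded uniformly in $n$ and $m\leq T/\tau_n$.

By (T3), $R_j(P_{j'}-P_{j'-1})=0$ for $j'>j$. Hence $R_\ell\sum_{\ell'}c_{\ell'}P_{\ell'}=R_\ell P_\ell=R_\ell$ for $\ell\in\Lambda$, and therefore
\begin{align}\label{eq:projected}
\CT\tilde\bv=\CT\bv\qquad\text{for}\qquad\tilde\bv:=\sum_{\ell\in\Lambda}c_\ell P_\ell\bv\in V_n .
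\end{align}

\section{$L^2$-stability analysis for the iterated combination technique}\label{sec:instability}

In this section all coefficients are constant. Constants are reproduced by the transfer and $\bs_k(0)=0$. Hence, on functions of $x_1$ and $x_2$ alone, $\CT$ coincides with the two-dimensional operator. Since we prove lower bounds, we may thus take $d=2$.

The mechanism can be seen with three grids. Suppose that coarsening in direction $k$ multiplies a wave by $1-\delta_k$ during one cycle. Adding the two semi-coarsened solutions and subtracting the fully coarsened one gives the factor
\begin{align*}
(1-\delta_1)+(1-\delta_2)-(1-\delta_1)(1-\delta_2)=1-\delta_1\delta_2 .
\end{align*}
Two small damping errors lead to a factor below one, whereas two small phase errors of the same sign lead to a modulus above one. We now carry this over to the full operator \eqref{eq:CT}.

\subsection{Amplification of a single Fourier mode}

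Fix $\xi\in\mathbb Z^2$ and an eigenvalue $\lambda$ of $\bH=\xi_1\bA_1+\xi_2\bA_2$, with orthogonal eigenprojector $\Pi$. On $\operatorname{ran}\Pi$ we define
\begin{align}\label{eq:K}
\bY_k=\xi_k^{p+1}\,\Pi\bZ_k\Pi,\qquad \bK=\tfrac12(\bY_1\bY_2+\bY_2\bY_1).
\end{align}
Taking $\theta=t\xi_k$ with $t\downarrow0$ in \eqref{eq:symbol} shows that $\Re\bY_k\leq0$.

Write $n=2N+\chi$ with $\chi\in\{0,1\}$, and label the grids by $\ell=(N+r,N+s)$. For the wave number $\omega=\kappa\xi$ with $\kappa\in\mathbb N$, let
\begin{align*}
\Theta=2\pi\kappa2^{-N},\qquad\Omega=\tau2^N\Theta,\qquad\alpha=\Omega\Theta^p,\qquad \alpha_r=\alpha2^{-pr}.
\end{align*}
Thus $\Theta$ measures the resolution of the wave on the isotropic grid, and $\alpha$ measures its error on this grid after one cycle. For a vector $\bz$ we have
\begin{align*}
E_\ell e^{\tau L_\ell}R_\ell(e_\omega\bz)=(P_\ell e_\omega)\,e^{\tau\hat L_\ell(\omega)}\bz,\qquad \tau\hat L_\ell(\omega)=-i\Omega\bH+\bW_{1,r}+\bW_{2,s},
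\end{align*}
where $\hat L_\ell$ is the Fourier multiplier of $L_\ell$ and $\bW_{k,r}=\tau2^{N+r}(\bs_k(\theta)+i\theta\bA_k)$ with $\theta=\Theta\xi_k2^{-r}$. The Taylor remainder bounds behind \eqref{eq:symbol} are valid for all real $\theta$. Therefore
\begin{align}\label{eq:W}
\Re\bW_{k,r}\leq0,\qquad\|\bW_{k,r}\|\leq C\alpha_r,\qquad\|\bW_{k,r}-\alpha_r\xi_k^{p+1}\bZ_k\|\leq C\alpha_r\Theta2^{-r}.
\end{align}
We repeatedly use that $\|e^{\mathbf X}\|\leq1$ and $\|e^{\mathbf X}-e^{\mathbf X'}\|\leq\|\mathbf X-\mathbf X'\|$ if $\Re\mathbf X\leq0$ and $\Re\mathbf X'\leq0$.

Let us first remove the fast oscillation. Put $\bF(x,y)=\exp(x\bY_1+y\bY_2)$. Assume that $\Theta\leq1$, that $\alpha$ lies in a fixed compact subset of $(0,\infty)$, and that $\bz\in\operatorname{ran}\Pi$ is a unit vector. We claim that
\begin{align}\label{eq:averaging}
\big\|e^{i\Omega\lambda}e^{\tau\hat L_\ell(\omega)}\bz-\bF(\alpha_r,\alpha_s)\bz\big\|\leq C\Theta2^{2pJ}\qquad\text{for }J\geq0\text{ and }r,s\geq-J.
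\end{align}
To see this, set $\bW=\bW_{1,r}+\bW_{2,s}$ and $\mathbf X=-i\Omega(\bH-\lambda)+\bW$. With the pseudoinverse $(\bH-\lambda)^\dagger$, define
\begin{align*}
\by(t)=e^{t\Pi\bW\Pi}\bz,\qquad\tilde\by=\by+(i\Omega)^{-1}(\bH-\lambda)^\dagger\bW\by .
\end{align*}
Then $\mathbf X\tilde\by=\dot\by+\bW(\tilde\by-\by)$, so that $\|\dot{\tilde\by}-\mathbf X\tilde\by\|\leq C\|\bW\|^2/\Omega$. Since $\|\tilde\by-\by\|\leq C\|\bW\|/\Omega$ and $\Re\mathbf X\leq0$, Duhamel's formula yields
\begin{align*}
\|e^{\mathbf X}\bz-\by(1)\|\leq C(\|\bW\|+\|\bW\|^2)/\Omega\leq C\Theta2^{2pJ},
\end{align*}
where we used $1/\Omega=\Theta^p/\alpha$. By \eqref{eq:W}, $\|\by(1)-\bF(\alpha_r,\alpha_s)\bz\|\leq C\Theta2^{(p+1)J}$, and \eqref{eq:averaging} follows.

Next, we sum over the grids. The combination of a family $U_{r,s}$ can be arranged as
\begin{align}\label{eq:staircase}
U_{0,\chi}+\sum_{r=1}^{N}\big(U_{-r,\chi+r}-U_{-r,\chi+r-1}\big)+\sum_{r=1}^{N+\chi}\big(U_{r,\chi-r}-U_{r-1,\chi-r}\big).
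\end{align}
Let $\bG(\alpha)$ be this expression for $U_{r,s}=\bF(\alpha_r,\alpha_s)$, with both sums extended to infinity. By Duhamel's formula, each derivative of $\bF$ is bounded on $[0,\infty)^2$. Hence the $r$th terms of both series are $O(\alpha_r)$, and $\bG(\alpha)$ is well defined. We claim that
\begin{align}\label{eq:G}
\bG(\alpha)=\mathbf I-\frac{2b}{p}\,\alpha^2\log_2(1/\alpha)\,\bK+O(\alpha^2)\quad\text{as }\alpha\to0,\qquad b=(2^p-1)2^{-p\chi}.
\end{align}
Indeed, the $r$th term of the first series equals
\begin{align*}
\bF(0,\alpha_{\chi+r})-\bF(0,\alpha_{\chi+r-1})-\mathbf N_r,\qquad\mathbf N_r=\int_0^{\alpha_{-r}}\!\!\int_{\alpha_{\chi+r}}^{\alpha_{\chi+r-1}}\partial_x\partial_y\bF\,dy\,dx .
\end{align*}
The rectangle has area $b\alpha^2$ and lies in $[0,\alpha_{-r}]^2$, and $\partial_x\partial_y\bF(0,0)=\bK$. Thus $\mathbf N_r=b\alpha^2(\bK+O(\alpha_{-r}))$. Carrying out the integration in $x$ also gives $\|\mathbf N_r\|\leq C\alpha^2/\alpha_{-r}$. We use the first estimate for the $\lfloor\log_2(1/\alpha)/p\rfloor$ indices with $\alpha_{-r}\leq1$ and the second for all others. The errors form geometric series, so
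\begin{align*}
\sum_{r\geq1}\mathbf N_r=\frac bp\,\alpha^2\log_2(1/\alpha)\,\bK+O(\alpha^2).
\end{align*}
The second series leads to rectangles of the same area and to the same expansion. The remaining terms telescope to $\bF(\alpha,\alpha_\chi)+2\mathbf I-\bF(0,\alpha_\chi)-\bF(\alpha,0)=\mathbf I+O(\alpha^2)$. This proves \eqref{eq:G}.

\subsection{A necessary condition for stability}

The expansion \eqref{eq:G} shows that the growth of the mode is decided by the matrix $\bK$, which does not depend on the transfer.

\begin{theorem}\label{th:necessary}
Assume that, for some $\xi$ and $\lambda$, the matrix $\bK$ in \eqref{eq:K} has an eigenvalue with negative real part. Then for every admissible transfer there are $c>0$, $\rho>1$ and $n_0$ such that
\begin{align*}
\max_{0\leq m\leq m_0}\|\CT_{n,\tau}^m\|\geq c\min\big\{\rho^{m_0},(\tau2^{n/2})^\gamma\big\},\qquad\gamma=\frac1{2(p+1)^2},
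\end{align*}
for all $n\geq n_0$, $\tau\in(0,1]$ and $m_0\in\mathbb N$. In particular, the method is $L^2$-unstable whenever $\tau_n\to0$ and $\tau_n2^{n/2}\to\infty$.
\end{theorem}
\begin{proof}
By \eqref{eq:G}, $(\bG(\alpha)-\mathbf I)/(\alpha^2\log_2(1/\alpha))$ tends to a matrix that has an eigenvalue with positive real part. Eigenvalues are continuous, so there is $\alpha_*>0$ such that, for both values of $\chi$,
\begin{align}\label{eq:eigenvalue}
\bG(\alpha)\text{ has an eigenvalue $g$ with }|g|\geq1+\alpha^2\qquad\text{for }0<\alpha\leq\alpha_*.
\end{align}
For $\kappa=1$ we have $\alpha\leq(2\pi)^{p+1}2^{-pN}$. Hence for large $n$ there is a largest $\kappa\in\mathbb N$ with $\alpha\leq\alpha_*$. It satisfies $\alpha\geq2^{-p-1}\alpha_*$, so that $|g|\geq\rho:=1+(2^{-p-1}\alpha_*)^2$. Furthermore,
\begin{align*}
\delta:=\Theta^{1/(2p+2)}=\big(\alpha/(\tau2^N)\big)^\gamma\leq C(\tau2^{n/2})^{-\gamma}.
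\end{align*}
The maximum in the theorem is at least one. We may therefore assume that $\tau2^{n/2}$ is large, i.e., that $\delta$ is small.

Let $\bz$ be a unit eigenvector for $g$, and let $\bv=e_\omega\bz$. Then $e^{i\Omega\lambda}\CT\bv$ is given by \eqref{eq:staircase} with
\begin{align*}
U_{r,s}=(P_\ell e_\omega)\,e^{i\Omega\lambda}e^{\tau\hat L_\ell(\omega)}\bz .
\end{align*}
In the $r$th difference of either sum only one level changes, and both of its values are at least $N+r-1$. By \eqref{eq:transfer} and \eqref{eq:W}, this difference has norm at most $C2^{-r}$. Truncating the sums after $J\leq N$ terms thus causes an error of at most $C2^{-J}$, and the same holds for $\bG(\alpha)$. By \eqref{eq:transfer} and \eqref{eq:averaging}, each of the remaining $4J+1$ functions $U_{r,s}$ differs from $e_\omega\bF(\alpha_r,\alpha_s)\bz$ by at most $C\Theta2^{2pJ}$. We choose $2^J\leq1/\delta<2^{J+1}$, which is allowed because $\Theta\geq2^{-N}$. With $\tilde g=e^{-i\Omega\lambda}g$ this gives
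\begin{align*}
\|\CT\bv-\tilde g\bv\|\leq C\big(2^{-J}+\Theta2^{(2p+1)J}\big)\leq C\delta .
\end{align*}
The same argument with $U_{r,s}=(P_\ell e_\omega)\bz$ shows that $\|\tilde\bv-\bv\|\leq C\delta$. Since $g$ is bounded, \eqref{eq:projected} yields $\|\CT\tilde\bv-\tilde g\tilde\bv\|\leq C\delta$, where $\tilde\bv\in V_n$ and $\|\tilde\bv\|\geq1/2$.

We conclude with the usual argument for approximate eigenvectors, cf.\ \cite{TE}. Let $\mathcal M=\max_{m\leq m_0}\|\CT^m\|$. The identity
\begin{align*}
\tilde g^{m_0}\tilde\bv=\CT^{m_0}\tilde\bv-\sum_{m=0}^{m_0-1}\tilde g^{m_0-1-m}\,\CT^m(\CT\tilde\bv-\tilde g\tilde\bv)
\end{align*}
implies $|g|^{m_0}\leq\mathcal M\big(1+C\delta|g|^{m_0}/(\rho-1)\big)$. Hence $\mathcal M\geq c\min\{\rho^{m_0},1/\delta\}$.
\end{proof}

For even $p$ the leading errors are phase errors, and a scalar equation suffices to violate this condition. For odd $p$ they are damping errors. These need not commute for a system, and we exploit this with
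\begin{align}\label{eq:example}
\bA_1=\begin{pmatrix}9&0&-36\\0&1&-20\\-36&-20&103\end{pmatrix},\qquad
\bA_2=-\begin{pmatrix}9&0&-36\\0&1&-20\\-36&-20&545\end{pmatrix}.
\end{align}

\begin{theorem}\label{th:every}
Let $\sigma$ be any stable stencil of order $p$, and use the scheme \eqref{eq:split}. If $p$ is even, let \eqref{eq:system} be a scalar equation with velocities $\bA_k=a_k$ and $a_1a_2\neq0$. If $p$ is odd, let $\bA_1,\bA_2$ be given by \eqref{eq:example}. Then, for every admissible transfer, the iterated combination technique is $L^2$-unstable whenever $\tau_n\to0$ and $\tau_n2^{n/2}\to\infty$.
\end{theorem}
\begin{proof}
For even $p$ we take $\xi_k=\operatorname{sgn}a_k$ and obtain $\bK=\sigma_p^2|a_1a_2|<0$.

For odd $p$ we take $\xi=(1,1)$ and $\lambda=0$. As $\bH=\operatorname{diag}(0,0,-442)$, $\Pi$ projects onto the first two coordinates. The Schur complements of the block $\operatorname{diag}(9,1)$ in $\bA_1$ and $-\bA_2$ are $-441$ and $1$. Hence both matrices are invertible, $|\bA_2|=-\bA_2$, and $\bA_1$ has exactly one negative eigenvalue. For $\mathbf a=(2,2,1)^T$ we have $\bA_1\mathbf a=-9\mathbf a$ and $\|\mathbf a\|^2=9$, so $|\bA_1|=\bA_1+2\mathbf a\mathbf a^T$. This gives
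\begin{align*}
\bY_1=\sigma_p\begin{pmatrix}17&8\\8&9\end{pmatrix},\qquad\bY_2=\sigma_p\begin{pmatrix}9&0\\0&1\end{pmatrix},\qquad\bK=\sigma_p^2\begin{pmatrix}153&40\\40&9\end{pmatrix}.
\end{align*}
Since $153\cdot9<40^2$, $\bK$ has a negative eigenvalue. In both cases Theorem~\ref{th:necessary} applies.
\end{proof}

\subsection{Dissipative stencils}

A stencil is \textit{dissipative} if $\Re\sigma(\theta)<0$ for $0<|\theta|\leq\pi$. If $q$ is the order of the zero of $\Re\sigma$ at the origin, then
\begin{align}\label{eq:dissipative}
-C|\theta|^q\leq\Re\sigma(\theta)\leq-c|\theta|^q\qquad\text{for }|\theta|\leq\pi .
\end{align}
Here $q=p+1$ for odd $p$, and $q\geq p+2$ for even $p$. Theorem~\ref{th:every} leaves open whether the growth is only transient. For dissipative stencils we can exclude this, since the damping makes the iteration compact in a suitable limit.

\begin{theorem}\label{th:blowup}
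In the setting of Theorem~\ref{th:every}, let $\sigma$ be dissipative, and fix an admissible transfer. Let $\bar\tau_n\in(0,1]$ satisfy $\bar\tau_n2^{n/2}\to\infty$. Then there are $c>0$, $\rho>1$ and, for all large $n$, sets $\mathcal T_n\subset[\bar\tau_n/2,\bar\tau_n]$ of measure at least $c\bar\tau_n$ with the following property. For every $\tau\in\mathcal T_n$ there is a wave $\bv=e_\omega\bz$ with $\|\bz\|=1$ and $|\omega|_1\leq2^n$ such that
\begin{align}\label{eq:blowup}
\|\CT_{n,\tau}^m\bv\|_B\geq c\rho^m\qquad\text{for all }m\geq0.
\end{align}
Thus the spectral radius of $\CT_{n,\tau}$ is at least $\rho$. For even $p$ one can take $\rho=2$, and for odd $p$ one can take $\mathcal T_n=[\bar\tau_n/2,\bar\tau_n]$. If $\tau_n\in\mathcal T_n$ and $n\tau_n\to0$, then for every $T>0$ there is $\bu_0\in C^\infty(\T^d)$ with
\begin{align*}
\sup_n\big\|\CT_{n,\tau_n}^{\lfloor T/\tau_n\rfloor}\bu_0\big\|_B=\infty .
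\end{align*}
\end{theorem}
\begin{proof}
Let $\alpha^*>0$ be a small number, to be fixed below. For large $n$ let $\kappa\geq1$ be the largest power of two with $\bar\tau_n2^N\Theta^q\leq\alpha^*$. Then $\Theta\to0$, and
\begin{align}\label{eq:window}
2^{-q-1}\alpha^*\leq\tau2^N\Theta^q\leq\alpha^*\qquad\text{for }\tau\in[\bar\tau_n/2,\bar\tau_n].
\end{align}

\textit{Step 1: reduction to a matrix.} By (T1), $\CT$ preserves the functions that have period $1/\kappa$ in both variables. If $\bv$ is such a function and $2^{\ell_k}\leq\kappa$, then $R_\ell\bv$ is constant in direction $k$. On the other grids, $R_\ell\bv$ is a sum of waves $e_{\ell,\kappa\eta}$.

Consider the indices $a=(r,s,\eta)$ with $r+s\in\{\chi-1,\chi\}$ and $\eta\in(\mathbb Z\setminus\{0\})^2$. We call $a$ \textit{present} if $\ell=(N+r,N+s)$ satisfies $-2^{\ell_k-1}<\kappa\eta_k\leq2^{\ell_k-1}$ for $k=1,2$. Every fixed index is present for large $n$. For present indices $a$ and $a'$ define
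\begin{align*}
f_a(\bv)=\langle R_\ell\bv,e_{\ell,\kappa\eta}\rangle,\qquad\bM_a=c_\ell\,e^{\tau\hat L_\ell(\kappa\eta)},\qquad\Gamma_{aa'}=f_a(E_{\ell'}e_{\ell',\kappa\eta'}),
\end{align*}
where $f_a$ acts componentwise. For all other indices these quantities are zero. Each $f_a$ vanishes on functions that are constant in one direction. Hence, for periodic $\bv$ as above,
\begin{align*}
f_a(\CT\bv)=\sum_{a'}\Gamma_{aa'}\bM_{a'}f_{a'}(\bv).
\end{align*}
By (T2) and \eqref{eq:transfer}, we have $\|f_a(\bv)\|\leq C\|\bv\|_B$ and $|\Gamma_{aa'}|\leq C$. Since $\Theta\to0$, (T2) also shows that $\Gamma_{aa'}\to\delta_{\eta\eta'}$ and $f_a(e_{\kappa\eta'})\to\delta_{\eta\eta'}$ for fixed indices.

The matrices $|\bA_1|$ and $|\bA_2|$ are positive definite. Thus \eqref{eq:dissipative} and \eqref{eq:window} give
\begin{align*}
\|\bM_a\|\leq w_a^2,\qquad w_a:=\exp\Big(-c\alpha^*\big(2^{-(q-1)r}|\eta_1|^q+2^{-(q-1)s}|\eta_2|^q\big)\Big).
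\end{align*}
Using $\sum_{j\neq0}e^{-x|j|^q}\leq2/(e^x-1)$ and $|r+s|\leq1$, we find $\sum_aw_a^2<\infty$. Let
\begin{align*}
\by(\bv)=\big(w_af_a(\bv)\big)_a,\qquad\mathbf T_{aa'}=w_a\Gamma_{aa'}\bM_{a'}/w_{a'}.
\end{align*}
On the space of square-summable sequences we then have
\begin{align}\label{eq:T}
\by(\CT\bv)=\mathbf T\by(\bv),\qquad\|\by(\bv)\|\leq C\|\bv\|_B,\qquad\|\mathbf T_{aa'}\|\leq Cw_aw_{a'}.
\end{align}

\textit{Step 2: an amplified mode.} Let $\hat\bG=\sum_{r,s}\bM_{(r,s,\xi)}$. We construct $\xi$, the sets $\mathcal T_n$ and $\rho'>1$ such that for each $\tau\in\mathcal T_n$ there are a unit vector $\bz$ and a number $g$ with
\begin{align}\label{eq:mode}
|g|\geq\rho',\qquad\|\hat\bG\bz-g\bz\|\to0\quad\text{as }n\to\infty,\text{ uniformly in }\tau\in\mathcal T_n.
\end{align}
For odd $p$ we take $\xi=(1,1)$, $\alpha^*=\alpha_*$ and all $\tau\in[\bar\tau_n/2,\bar\tau_n]$. The middle term of \eqref{eq:window} then equals $\alpha$. Let $(g,\bz)$ be the eigenpair from \eqref{eq:eigenvalue}, and $\rho'=1+(2^{-q-1}\alpha_*)^2$. As $\bY_1$ and $\bY_2$ are negative definite, the individual terms $\bF(\alpha_r,\alpha_s)$ of $\bG(\alpha)$ have a summable majorant. Now \eqref{eq:mode} follows from \eqref{eq:averaging} with $\lambda=0$ by dominated convergence.

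For even $p$ we take $\xi=(\operatorname{sgn}a_1,-\operatorname{sgn}a_2)$, $\bz=1$ and $g=\hat\bG$. For fixed $r$ and $s$,
\begin{align*}
\Im\bar\tau_n\hat L_\ell(\kappa\xi)=-\bar\tau_n2^N\Theta\,\bH+\bar\tau_n2^N\Theta^{p+1}\Im\sigma_p\,\big(|a_1|2^{-pr}-|a_2|2^{-ps}+o(1)\big).
\end{align*}
The first term does not depend on the grid. The factor $\bar\tau_n2^N\Theta^{p+1}$ tends to infinity, by \eqref{eq:window} and $q>p+1$. The grids form a chain in which either $r$ increases or $s$ decreases at each step, so the numbers $|a_1|2^{-pr}-|a_2|2^{-ps}$ are pairwise distinct. When we average $|\hat\bG|^2$ over $\tau\in[\bar\tau_n/2,\bar\tau_n]$, every cross term therefore tends to zero. By dominated convergence and the lower bound in \eqref{eq:dissipative}, the average is at least
\begin{align*}
\sum_{r+s\in\{\chi-1,\chi\}}\exp\Big(-C\alpha^*\big(2^{-(q-1)r}+2^{-(q-1)s}\big)\Big)-o(1),
\end{align*}
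where $C$ does not depend on $\alpha^*$. We fix $\alpha^*$ so small that this exceeds $10$ for large $n$. Since $|\hat\bG|\leq\sum_aw_a^2$, the set $\mathcal T_n$ on which $|\hat\bG|\geq\rho':=3$ has measure at least $c\bar\tau_n$.

\textit{Step 3: exponential growth.} Fix $\rho\in(1,\rho')$ and let $\bv=e_{\kappa\xi}\bz$. If \eqref{eq:blowup} fails, then there are $n\to\infty$, $\tau\in\mathcal T_n$ and $m$ along which $\rho^{-m}\|\CT^m\bv\|_B\to0$. After passing to a subsequence, $\chi$ is constant, and $g$, $\bz$ and all $\bM_a$ converge to limits $g^\infty$, $\bz^\infty$ and $\bM_a^\infty$. By dominated convergence, $\mathbf T$ converges in the Hilbert--Schmidt norm and $\by(\bv)$ converges in norm, with limits
\begin{align*}
\mathbf T^\infty_{aa'}=w_a\delta_{\eta\eta'}\bM^\infty_{a'}/w_{a'},\qquad\by^\infty_a=w_a\delta_{\eta\xi}\,\bz^\infty .
\end{align*}
By \eqref{eq:mode}, $\by^\infty\neq0$ is an eigenvector of the compact operator $\mathbf T^\infty$ with eigenvalue $g^\infty$. Choose a closed disc $D\subset\{|\zeta|>\rho\}$ with center $g^\infty$ whose boundary does not meet the spectrum of $\mathbf T^\infty$. The resolvents of $\mathbf T$ converge uniformly on $\partial D$. Hence the vectors
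\begin{align*}
\frac1{2\pi i}\oint_{\partial D}(\zeta-\mathbf T)^{-1}\by(\bv)\,d\zeta=\frac1{2\pi i}\oint_{\partial D}\zeta^{-m}(\zeta-\mathbf T)^{-1}\mathbf T^m\by(\bv)\,d\zeta
\end{align*}
tend to $\by^\infty$. The two integrals agree because the integrands differ by a polynomial in $1/\zeta$. By \eqref{eq:T}, the right-hand side has norm at most $C\rho^{-m}\|\CT^m\bv\|_B$, which tends to zero. This contradiction proves \eqref{eq:blowup}.

Finally, suppose that the numerical solutions are bounded for every smooth $\bu_0$. The Banach--Steinhaus theorem on the Fr\'echet space $C^\infty(\T^d)$ then gives an integer $l$ with $\|\CT_{n,\tau_n}^{\lfloor T/\tau_n\rfloor}\bv\|_B\leq C\|\bv\|_{C^l}$ for all $n$ and all smooth $\bv$. With \eqref{eq:blowup} we obtain $\rho^{\lfloor T/\tau_n\rfloor}\leq C2^{ln}$, which is impossible if $n\tau_n\to0$.
\end{proof}

\begin{remark}\label{rem:short}
Some lower bound on $\tau$ is needed in these theorems, because the Fourier transfer satisfies $\|\CT\|\leq1+C\tau^22^n$ in any dimension. To see this, let $\ell^0$ be the coarsest grid that retains $\omega$. If $\ell^0\notin\Lambda$, the mode is removed. Otherwise its multiplier is the sum of $\Delta_Ie^{\tau\hat L_\ell(\omega)}$ over $\ell^0\leq\ell\in\Lambda$, where $I=\{k:\ell_k>\ell_k^0\}$. Extended to the box $0\leq\ell_k-\ell^0_k\leq n-|\ell^0|_1$, the sum telescopes to a contraction. The added terms have $|I|\geq2$ and, by Duhamel's formula, norm at most $C\prod_{k\in I}\tau|\omega_k|2^{-p(\ell_k-\ell_k^0)}$. Since $\prod_{k\in I}|\omega_k|\leq2^n$, the bound follows.

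Thus the Fourier transfer is stable for $\tau=O(2^{-n})$. We do not determine the stability of \eqref{eq:CT} for the remaining intervals $\tau=O(2^{-n/2})$ or for other bases in this range. In particular, our theorems do not concern the experiments of \cite{PRPK}, where the grids are recombined after every time step.
\end{remark}

\section{$L^2$-stability analysis for scalar advection and odd order}\label{sec:odd}

Theorem~\ref{th:every} does not cover scalar equations with stencils of odd order. Here the leading error is a real damping factor that increases to one as the grid is refined. Its increments are positive, so the combination is close to an average. The Fourier transfer lets us control the deviation from this picture. We write $\|v\|_{H^l_{\rm mix}}^2=\sum_\omega\prod_k(1+|\omega_k|)^{2l}|\hat v(\omega)|^2$.

\begin{theorem}\label{th:odd}
Consider a scalar equation with constant velocities $a_k$, discretized by \eqref{eq:split} with a stable stencil of odd order $p$. There is $\theta_0>0$, depending only on $\sigma$ and $d$, such that the Fourier transfer gives
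\begin{align*}
\|\CT v\|\leq\|v\|
\end{align*}
for all $v\in L^2(\T^d)$, all $\tau$ and all finite downward closed sets $\Lambda$. For $\Lambda=\{|\ell|_1\leq n\}$ and all $m\geq1$,
\begin{align*}
\|\CT^mu_0-u(m\tau)\|\leq C(1+m\tau)\,\varepsilon_n\|u_0\|_{H^{p+1}_{\rm mix}}.
\end{align*}
Consequently, if at least two velocities are nonzero, then a stable stencil admits an admissible transfer that is $L^2$-stable for all sequences $(\tau_n)$ if and only if its order is odd.
\end{theorem}
\begin{proof}
Write $\sigma(\theta)+i\theta=\sigma_p\theta^{p+1}(1+\eta(\theta))$. Choose $\eta_0>0$ with $(1+8\eta_0)^d\leq2$, and $\theta_0\in(0,\pi)$ such that $|\eta(\theta)|\leq\eta_0$ for $|\theta|\leq\theta_0$.

Fix $\omega\in\mathbb Z^d$ and a direction $k$. Let $\theta_j=2\pi\omega_kh_j$, and let $\ell_k^0$ be the first level $j$ that retains $\omega_k$. Put $x_j=\tau|a_k\sigma_p|\,|\theta_j|^{p+1}/h_j$, so that $x_{j+1}=2^{-p}x_j$. For $j\geq\ell_k^0$ define
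\begin{align*}
\psi(j)=\exp\big(-x_j(1+\eta(\pm\theta_j))\big),\qquad\bar\psi(j)=e^{-x_j},
\end{align*}
where $\pm$ is the sign of $a_k$. For $j<\ell_k^0$ set $\psi(j)=\bar\psi(j)=0$. The increments $\mu_k(j)=\psi(j)-\psi(j-1)$ define a complex measure on $\mathbb N_0$ of total mass one. The increments $\bar\mu_k$ of $\bar\psi$ define a probability measure. Let $\mu$ and $\bar\mu$ be the product measures on $\mathbb N_0^d$. By the definition of the coefficients $c_\ell$,
\begin{align*}
\CT e_\omega=g\,e^{-2\pi i\tau a\cdot\omega}e_\omega,\qquad g=\mu(\Lambda)=1-\mu(\Lambda^c).
\end{align*}

We first compare the tails of $\mu_k$ and $\bar\mu_k$. Since $\eta_0\leq1/2$ and $x_j\leq2(x_j-x_{j+1})$, we have
\begin{align*}
|\psi(j)-\bar\psi(j)|\leq\eta_0x_je^{-x_j/2}\leq2\eta_0\int_{x_{j+1}}^{x_j}e^{-x/2}\,dx .
\end{align*}
With $j_*=\max\{j-1,\ell_k^0\}$, it follows for every $j\geq0$ that
\begin{align}\label{eq:tail}
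\sum_{j'\geq j}|\mu_k(j')-\bar\mu_k(j')|\leq2\sum_{j'\geq j_*}|\psi(j')-\bar\psi(j')|\leq8\eta_0\big(1-e^{-x_{j_*}}\big)\leq8\eta_0\sum_{j'\geq j}\bar\mu_k(j').
\end{align}
Now expand $\mu=\bigotimes_k\big(\bar\mu_k+(\mu_k-\bar\mu_k)\big)$. Every section of $\Lambda^c$ parallel to a coordinate axis is a half-line. By Fubini's theorem and \eqref{eq:tail}, we can therefore replace the factors $|\mu_k-\bar\mu_k|$ by $8\eta_0\bar\mu_k$, one at a time, when estimating the measure of $\Lambda^c$. With $t=\bar\mu(\Lambda^c)\in[0,1]$ this gives
\begin{align*}
|\mu(\Lambda^c)-t|\leq\big((1+8\eta_0)^d-1\big)t\leq t .
\end{align*}
Hence $|g|\leq(1-t)+t=1$ and $|1-g|\leq2t$. Parseval's identity yields the first claim.

For the error bound, let $\varpi=\prod_k(1+|\omega_k|)^{p+1}$. The minimality of $\ell_k^0$ gives $\bar\mu_k(\ell_k^0)\leq1\leq C(1+|\omega_k|)^p2^{-p\ell_k^0}$. For $j>\ell_k^0$ we have $\bar\mu_k(j)\leq x_{j-1}\leq C\tau|\omega_k|^{p+1}2^{-pj}$. If $\ell^0\in\Lambda$, then every $\ell\geq\ell^0$ outside $\Lambda$ has a component with $\ell_k>\ell_k^0$. Thus \eqref{eq:rate} gives $t\leq C\tau\varepsilon_n\varpi$, and $|1-g^m|\leq2mt\leq Cm\tau\varepsilon_n\varpi$. If $\ell^0\notin\Lambda$, then $g=0$ and $|1-g^m|=1=t\leq C\varepsilon_n\varpi$. The error bound follows from Parseval's identity. The last statement combines the first claim with Theorem~\ref{th:every}.
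\end{proof}

\section{Stabilization for systems with variable coefficients}\label{sec:filter}

We return to the general system \eqref{eq:system} and to any scheme satisfying \eqref{eq:symbol}. By Theorem~\ref{th:every}, a change of basis cannot give stability for all $\tau$. We therefore remove some Fourier modes after each cycle. Stabilization by filtering is classical for the Fourier method \cite{KO}. The task here is to find a cut-off that works for every $\tau$ and preserves the rate $\varepsilon_n$.

Let $Q_j$ be one-dimensional linear interpolation operators. We assume that $Q_jv$ depends only on the values of $v$ on the grid of level $j$, and that
\begin{align}\label{eq:interpolation}
\|Q_jv-v\|\leq Ch_j^l\|v\|_{H^l}\qquad\text{for }l\in\{1,p\}.
\end{align}
Trigonometric interpolation is an example. We regard $L_\ell$ as an operator on functions on $\T^d$. It commutes with sampling on the grid $\ell$, so $Q_\ell e^{\tau L_\ell}\bv$ is computed by the unmodified component solver.

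Define the weights
\begin{align*}
w_k(\omega)=1+|\omega_k|+\tau|\omega|_1 .
\end{align*}
The last term accounts for the change of $\omega_k$ that variable coefficients can cause during one cycle. For $\beta\in\{0,\dots,p+3\}^d$ let $w^\beta=\prod_kw_k^{\beta_k}$ and $\|\bv\|_\beta^2=\sum_\omega w^\beta(\omega)^2\|\hat\bv(\omega)\|^2$. We write $\|\bv\|_{(l)}$ if all $\beta_k$ equal $l$. Let $\Phi$ be the orthogonal projector onto the modes with
\begin{align*}
\varepsilon_n\prod_{k=1}^dw_k(\omega)^{p+2}\leq1 .
\end{align*}
The stabilized method reads
\begin{align}\label{eq:stabilized}
\bu^0=\Phi\bu_0,\qquad\bu^{m+1}=\bu^m+\Phi\mathcal D\bu^m,\qquad\mathcal D=\sum_{|\ell|_1\leq n}c_\ell\,Q_\ell\big(e^{\tau L_\ell}-1\big).
\end{align}
For trigonometric interpolation and large $n$, each retained mode is resolved on some grid in $\Lambda$, so $\sum_\ell c_\ell Q_\ell\Phi=\Phi$. In this case \eqref{eq:stabilized} is an ordinary recombination followed by the cut-off $\Phi$.

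\begin{theorem}\label{th:filter}
Assume \eqref{eq:symbol} and \eqref{eq:interpolation}. For all $n\geq1$ and $\tau\in(0,1]$, the method \eqref{eq:stabilized} satisfies
\begin{align*}
\|\bu^{m+1}\|\leq(1+C\tau)\|\bu^m\| .
\end{align*}
If $\bu$ is a smooth solution of \eqref{eq:system}, then
\begin{align*}
\max_{m\tau\leq T}\|\bu^m-\bu(m\tau)\|\leq C_T\,n^{d-1}2^{-pn}\max_{0\leq t\leq T}\|\bu(t)\|_{(p+3)} .
\end{align*}
\end{theorem}
\begin{proof}
The Lax--Nirenberg theorem \cite{LN} states that a difference operator $\mathcal P=\sum_\nu\mathbf P_\nu(x)T_h^\nu$, with shifts $T_h^\nu$, $C^2$ coefficients and a Hermitian nonnegative symbol, satisfies $\Re\langle\mathcal P\bv,\bv\rangle\geq-Ch\|\bv\|^2$. Up to a term of norm $O(h_j)$, the self-adjoint part of $-h_jL_{k,j}$ is such an operator, with symbol $-\Re\bs_k$. Hence
\begin{align}\label{eq:semibounded}
\Re\langle L_\ell\bv,\bv\rangle\leq C\|\bv\|^2 .
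\end{align}
The usual energy estimate gives $\|e^{tL}\|\leq e^{Ct}$.

\textit{Step 1: weighted estimates.} We have $|w_k(\omega+\eta)-w_k(\omega)|\leq2|\eta|_1$ and $w_k(\omega)\geq1+\tau|\omega|_1$. Therefore
\begin{align}\label{eq:weights}
|w^\beta(\omega+\eta)-w^\beta(\omega)|\leq C(1+|\eta|_1)^{|\beta|_1}\frac{w^\beta(\omega)}{1+\tau|\omega|_1}.
\end{align}
By Young's inequality, multiplication by a smooth matrix function is thus bounded in $\|\cdot\|_\beta$, uniformly in $\tau$. Since $\sum_\nu\mathbf S_{k,\nu}=0$, we can write $L_{k,j}=\sum_\nu\mathbf S_{k,\nu}(x)D_\nu$. Here $D_\nu$ has the multiplier $(e^{2\pi i\nu\omega_kh_j}-1)/h_j$, which is bounded by $C|\omega_k|$. This and a Taylor expansion of the multiplier, combined with \eqref{eq:symbol}, give
\begin{align}\label{eq:consistency}
\|L_{k,j}\bv\|_\beta\leq C\|\bv\|_{\beta+\one_k},\qquad\|(L_{k,j}+\bA_k\partial_{x_k})\bv\|_\beta\leq C2^{-pj}\|\bv\|_{\beta+(p+1)\one_k}.
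\end{align}
Let $W^\beta$ be the Fourier multiplier $w^\beta$. It commutes with $D_\nu$. From \eqref{eq:weights}, Young's inequality and $|\omega_k|/(1+\tau|\omega|_1)\leq1/\tau$, we obtain $\|[W^\beta,L_\ell]\bv\|\leq C\tau^{-1}\|\bv\|_\beta$. Together with \eqref{eq:semibounded}, this yields $\frac{d}{dt}\|e^{tL_\ell}\bv\|_\beta^2\leq C\tau^{-1}\|e^{tL_\ell}\bv\|_\beta^2$. Hence
\begin{align}\label{eq:propagation}
\|e^{tL_\ell}\bv\|_\beta\leq C\|\bv\|_\beta\qquad\text{for }0\leq t\leq\tau .
\end{align}
The same bound holds for any convex combination of the operators $L_\ell$.

\textit{Step 2: mixed differences.} As in the analysis of a single combination \cite{GSZ,Reisinger}, we estimate mixed differences, but we must keep a factor $\tau$. Let $\bv$ be a trigonometric polynomial and $\by_\ell=(e^{\tau L_\ell}-1)\bv$. For a given $\ell$ put $I_0=\{k:\ell_k\geq1\}$, and let $\emptyset\neq I\subset I_0$. For $\vartheta\in[0,1]^I$ consider the convex combination
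\begin{align*}
L(\vartheta)=L_{\ell-\one_I}+\sum_{k\in I}\vartheta_k\big(L_{k,\ell_k}-L_{k,\ell_k-1}\big).
\end{align*}
Then $\Delta_I\by_\ell$ is the integral of $\big(\prod_{k\in I}\partial_{\vartheta_k}\big)e^{\tau L(\vartheta)}\bv$ over $[0,1]^I$. By Duhamel's formula, this derivative is a sum of $|I|!$ integrals over simplices of volume $\tau^{|I|}/|I|!$. Each integrand contains every difference $L_{k,\ell_k}-L_{k,\ell_k-1}$, $k\in I$, exactly once, with factors $e^{tL(\vartheta)}$, $0\leq t\leq\tau$, in between. From \eqref{eq:consistency} and \eqref{eq:propagation} we get
\begin{align}\label{eq:mixed}
\|\Delta_I\by_\ell\|_\beta\leq C\tau\prod_{k\in I}2^{-p\ell_k}\,\|\bv\|_{\beta+(p+1)\one_I},\qquad\|\by_\ell\|_\beta\leq C\tau\sum_{k=1}^d\|\bv\|_{\beta+\one_k}.
\end{align}
The second bound uses $\by_\ell=\int_0^\tau L_\ell e^{tL_\ell}\bv\,dt$.

The discrete product rule reads
\begin{align*}
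\Delta_1\cdots\Delta_d(Q_\ell\by_\ell)=\sum_{I\subset I_0}\big(\Delta_{I_0\setminus I}Q_{\ell-\one_I}\big)\big(\Delta_I\by_\ell\big).
\end{align*}
In the term with index $I$, choose $\beta_k=p$ for $k\in I_0\setminus I$ and $\beta_k=1$ otherwise. The first factor is a tensor product of operators between Hilbert spaces. By \eqref{eq:interpolation} and $w_k\geq1+|\omega_k|$, its norm from $\|\cdot\|_\beta$ to $L^2$ is at most $C\prod_{k\in I_0\setminus I}2^{-p\ell_k}$. For this $\beta$, no exponent on the right-hand sides of \eqref{eq:mixed} exceeds $p+2$. Thus
\begin{align*}
\|\Delta_1\cdots\Delta_d(Q_\ell\by_\ell)\|\leq C\tau2^{-p|\ell|_1}\|\bv\|_{(p+2)} .
\end{align*}
The sum of these differences over $\mathbb N_0^d$ is the limit of $Q_\ell\by_\ell$ for $\ell=(j,\dots,j)$ and $j\to\infty$. This limit equals $(e^{\tau L}-1)\bv$. Indeed, $\|(Q_\ell-1)\by_\ell\|\leq Ch_j\|\by_\ell\|_{(1)}$, and
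\begin{align*}
e^{\tau L_\ell}\bv-e^{\tau L}\bv=\int_0^\tau e^{(\tau-t)L}(L_\ell-L)e^{tL_\ell}\bv\,dt .
\end{align*}
Both tend to zero by \eqref{eq:consistency} and \eqref{eq:propagation}. Since $\mathcal D\bv$ is the part of the sum with $|\ell|_1\leq n$, \eqref{eq:rate} gives
\begin{align}\label{eq:defect}
\|\mathcal R\bv\|\leq C\tau\varepsilon_n\|\bv\|_{(p+2)},\qquad\mathcal R:=\mathcal D-(e^{\tau L}-1).
\end{align}

\textit{Step 3: stability and convergence.} On $\operatorname{ran}\Phi$, one step of \eqref{eq:stabilized} is $\mathcal S=\Phi e^{\tau L}+\Phi\mathcal R$. On this space $\varepsilon_n\|\bv\|_{(p+2)}\leq\|\bv\|$, by the choice of $\Phi$. Hence $\|\mathcal S\|\leq e^{C\tau}+C\tau$, which is the first claim.

For the exact solution we have
\begin{align*}
\mathcal S\Phi\bu(t)-\Phi\bu(t+\tau)=\Phi\mathcal R\Phi\bu(t)-\Phi(e^{\tau L}-1)(1-\Phi)\bu(t).
\end{align*}
The discarded modes satisfy $1<\varepsilon_n\prod_kw_k^{p+2}$, and $1+|\omega|_1\leq\prod_kw_k$. Therefore $\|(1-\Phi)\bu\|_{H^1}\leq C\varepsilon_n\|\bu\|_{(p+3)}$. Using \eqref{eq:defect} and $\|(e^{\tau L}-1)\bv\|\leq C\tau\|\bv\|_{H^1}$, we see that the local error is at most $C\tau\varepsilon_n\|\bu(t)\|_{(p+3)}$. Summing over at most $T/\tau$ steps with the stability bound gives the stated estimate for $\bu^m-\Phi\bu(m\tau)$. Adding the bound for $(1-\Phi)\bu(m\tau)$ completes the proof.
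\end{proof}

\begin{remark}
The norm $\|\cdot\|_{(p+3)}$ is bounded by a multiple of the $H^{d(p+3)}$ norm, uniformly in $\tau$, and it reduces to the $H^{p+3}_{\rm mix}$ norm as $\tau\to0$. With the cut-off, frequent recombination therefore improves the error bound. The cost is that $\Phi$ discards part of the sparse grid space. We do not claim that the exponents $p+2$ and $p+3$ are optimal.
\end{remark}

\end{document}
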